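# Deciding Whether a Graph Has a Self-Approaching Drawing Is NP-Hard, Even for Planar Graphs of Maximum Degree 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line drawing of a graph is self-approaching if every vertex can reach every other vertex along a path that never moves away from any point still ahead of it. It is increasing-chord if the paths can be chosen to have this property in both directions. Alamdari et al. introduced these drawings, recognized the trees that admit them in linear time, and left open whether a drawing can be found efficiently for a general graph.

We show that this is impossible unless P = NP. Deciding whether a graph has a self-approaching drawing in the plane is NP-hard, even for planar graphs of maximum degree 4, and the same is true for increasing-chord drawings. Both problems are also NP-hard in every fixed higher dimension.

## 1 Introduction

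In geographic routing, a node forwards a message using only its own coordinates, those of its neighbors and those of the destination. The coordinates need not be physical positions. Rao et al. [12] proposed to choose them so that routing becomes easy, which turns a routing problem into a graph drawing problem. In a *greedy drawing*, every vertex has, for every destination, a neighbor that is closer to that destination. Papadimitriou and Ratajczak [9] conjectured that all 3-connected planar graphs have greedy drawings, and Leighton and Moitra [6] gave a proof.

A greedy path can be arbitrarily long compared to the distance between its endpoints. Alamdari et al. [2] therefore introduced two stronger drawing styles. A curve is *self-approaching* if $|bc|\le|ac|$ for all points $a,b,c$ that appear on it in this order. It is *increasing-chord* if its reverse is self-approaching as well. In the plane, the length of such a curve exceeds the distance between its endpoints by a factor of at most $5.34$ and $2\pi/3$, respectively [5, 13]. A straight-line drawing is self-approaching, or increasing-chord, if it contains a path of that kind from every vertex to every other vertex. Edges are allowed to cross.

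The basic algorithmic question is whether one can efficiently produce such a drawing of a given graph whenever one exists. Alamdari et al. [2] gave a linear-time test for trees and left the general question open. Nöllenburg, Prutkin and Rutter [7] showed that every triangulation has an increasing-chord drawing and that some binary cactus has no self-approaching drawing.

The hardness results that we are aware of all assume that a drawing is part of the input. It is NP-hard to find a self-approaching path in a drawing in $\mathbb R^3$ [2], and to find a rooted increasing-chord spanning tree in a drawing in $\mathbb R^2$ [3]. Nöllenburg, Prutkin and Rutter [8] proved that it is NP-hard to partition a drawing of a tree into the fewest increasing-chord subtrees.

The last of these papers works with *conflicts*, where two edges conflict if a normal of one meets the other. Its reduction for trees inserts small dents whose only purpose is to produce normals that forbid certain combinations of paths. Its algorithm rests on the fact that two subtrees meeting in a vertex are compatible as soon as their outermost paths are. Like that reduction, ours uses normals, but the drawing is unknown. We attach leaves, and their normals force all other vertices into convex position. There, the angle between two outermost vertices controls all paths in two entire parts of the graph.

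We reduce from the Hamiltonian path problem. Aichholzer et al. [1] linked that problem to drawings of spanning ratio 1 by placing all vertices on a line. This also works for self-approaching drawings if edges may run through vertices, because three leaves at a common vertex confine the rest of the graph to a line (see Lemma 12). Without this degeneracy, the vertices can spread over two nearly parallel chains, and paths can switch between the chains. The main task is to make such switches useless.

**Contributions.** We show that it is NP-hard to decide whether a planar graph of maximum degree 4 has a self-approaching drawing in the plane, and likewise for increasing-chord drawings. One reduction covers both problems. Its positive instances have increasing-chord drawings on a grid of polynomial size in which no edge runs through a vertex. Its negative instances have no drawing even if degeneracies are allowed and a path only has to approach its final vertex. If the vertices must be drawn in convex position, the problems are NP-hard for planar graphs of maximum degree 3. Finally, we extend the hardness result to $\mathbb R^d$ for every fixed $d\ge 3$.

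## 2 Preliminaries

A *drawing* maps the vertices of a graph to distinct points and the edges to straight-line segments. We identify vertices with their points. A drawing is *proper* if no vertex lies in the interior of an edge. All paths are simple.

For points $p,q$, let $D(p,q)$ be the closed ball with diameter $pq$. Thus
$$r\in D(p,q)\iff (p-r)\cdot(q-r)\le 0 .$$

### 2.1 Approaching paths

We use the following characterization, which goes back to Icking et al. [5].

**Lemma 1** ([2]). *A polygonal path $q_0,\dots,q_k$ in $\mathbb R^d$ is self-approaching if and only if*
$$(q_i-q_{i-1})\cdot(q_j-q_i)\ge 0\qquad\text{for all }1\le i<j\le k. \tag{1}$$

We call a path *strict* if all inequalities (1) are strict, both for the path and for its reverse. Strict paths are increasing-chord. If any two edge vectors of a directed path have a positive inner product, then the path is strict, since $q_j-q_i$ is a sum of edge vectors.

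Our lower bounds need only a much weaker property.

**Definition 1** (Approaching drawing). A path to a vertex $t$ is *approaching* if the distance to $t$ never increases while the path is traversed. A drawing is *approaching* if it contains an approaching path from every vertex to every other vertex.

Every increasing-chord drawing is self-approaching, and every self-approaching drawing is approaching. The next lemma underlies the observation of Dehkordi et al. [4] that increasing-chord graphs contain all Gabriel edges.

**Lemma 2.** *A path $q_0,\dots,q_k=t$ is approaching if and only if $q_i\in D(q_{i-1},t)$ for $i=1,\dots,k$.*

*Proof.* Along the edge from $q_{i-1}$ to $q_i$, the squared distance to $t$ is a convex function. It is non-increasing if and only if its derivative at $q_i$ is at most zero. This is the condition $(q_i-q_{i-1})\cdot(q_i-t)\le0$. ∎

### 2.2 Bridges and leaves

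In a self-approaching drawing of a tree, no two edges conflict [2, 8]. In a general graph, the same argument still applies to the normals of bridges.

**Lemma 3.** *Let $ab$ be a bridge in an approaching drawing, and let $z$ be a vertex on the same side of the bridge as $b$. Then $(b-a)\cdot(z-b)\ge0$. In particular, the perpendicular bisector of $ab$ strictly separates the vertices on the two sides of the bridge.*

*Proof.* Every path from $a$ to $z$ starts with $ab$, so $b\in D(a,z)$ by Lemma 2. The second statement follows by applying the first to both sides. ∎

For a graph $F$, let $F^+$ be the graph obtained by attaching a new leaf $v'$ to every vertex $v$ of $F$. A point set in the plane is in *weakly convex position* if it is not collinear and lies on the boundary of its convex hull.

**Lemma 4.** *Let $F$ have at least five vertices. Every approaching drawing of $F^+$ in the plane restricts to an approaching drawing of $F$ whose vertices are in weakly convex position.*

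*Proof.* Paths between vertices of $F$ contain none of the new leaves, so the restriction is approaching. By Lemma 3,
$$(v'-v)\cdot(z-v)\le0\qquad\text{for every vertex }z\ne v'. \tag{2}$$
Hence the normal of $vv'$ at $v$ supports the convex hull of the vertices of $F$.

Suppose that these vertices lie on a line. By (2), the leaf edge of each vertex other than the two extreme ones is orthogonal to this line. Two such vertices $v,w$ have their leaves on the same side of the line. Then (2) fails for $z=w'$. ∎

Conversely, short leaves can be added in outward directions. A nonzero vector $n$ is *outward* at a vertex $v$ of a drawing if $n\cdot(w-v)<0$ for all other vertices $w$.

**Lemma 5.** *Consider a drawing in which any two vertices are joined by a strict path. Choose outward vectors at the vertices, such that any two vectors chosen at the same vertex have a non-positive inner product. For each vector $n$ chosen at $v$, attach a leaf to $v$ and place it at $v+\varepsilon n$. For all sufficiently small $\varepsilon>0$, the resulting drawing is increasing-chord.*

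*Proof.* Two leaves at the same vertex are joined by a path with an angle of at least $90^\circ$, which is increasing-chord.

Let $v=q_0,\dots,q_k=w$ be a strict path with $k\geq1$. Extend it by leaves $v+\varepsilon n$ and $w+\varepsilon n'$, where these exist. By symmetry, it suffices to check (1) in the forward direction.

For the first leaf edge and a later vertex $q_j$, the inequality holds strictly because $n$ is outward. For the edge $q_{k-1}w$ and the last leaf, it holds because $n'$ is outward. Every other new inequality arises from a strict inequality $e\cdot(w-q)>0$ by replacing $w$ with $w+\varepsilon n'$. Here $e$ is $-n$ or an edge vector of the original path. These inequalities remain true for small $\varepsilon$.

Subpaths of increasing-chord paths are increasing-chord, so all pairs of vertices are covered. ∎

## 3 Drawings in convex position

In this section, we consider an approaching drawing in the plane whose vertices are in weakly convex position. The boundary of the convex hull gives a *cyclic order* of the vertices. An *interval* is a set of vertices that are consecutive in this order.

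Let $\theta(v)\in[0^\circ,180^\circ)$ be the exterior angle of the hull at $v$. For a vertex set $X$, let $\theta(X)=\sum_{v\in X}\theta(v)$. The sum over all vertices is $360^\circ$.

If two consecutive vertices $p,q$ are not adjacent, then Lemma 2 gives $p$ a neighbor $r\neq q$ in $D(p,q)$. We show that approaching paths treat such a vertex $r$ like a cut vertex.

**Definition 2** (Pivot). Let $p,q$ be consecutive in the cyclic order. A vertex $r\in D(p,q)$ other than $p$ and $q$ is a *pivot* for $p,q$. Removing $r$ and cutting the cyclic order between $p$ and $q$ leaves two intervals $X\ni p$ and $Y\ni q$. We call them the *sides* of the pivot.

**Lemma 6.** *Let $r$ be a pivot with sides $X$ and $Y$.*

1. *We have $(u-r)\cdot(w-r)\le0$ for all $u\in X$ and $w\in Y$.*
2. *An approaching path between two vertices of $X\cup\{r\}$ has all its vertices in $X\cup\{r\}$. The same holds for $Y\cup\{r\}$.*
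3. *We have $\theta(X)>90^\circ$ and $\theta(Y)>90^\circ$.*

*Proof.* Let $r$ be the origin. As we walk along the hull boundary from $r$ back to $r$, the direction from $r$ to our position turns monotonically through at most $180^\circ$. We first pass one side and then the other. Between $p$ and $q$, the direction turns by at least $90^\circ$. This proves (1). It also shows that each side spans an angle of at most $90^\circ$ at $r$, so $u\cdot u'\ge0$ for all $u,u'\in X$.

For (2), let $u,u'\in X\cup\{r\}$ and $w\in Y$. Then
$$(u-w)\cdot(u'-w)=u\cdot u'-u\cdot w-u'\cdot w+|w|^2>0,$$
so $w\notin D(u,u')$. By Lemma 2, an approaching path to $u'$ cannot step from $X\cup\{r\}$ into $Y$. The other case is symmetric.

For (3), note that $r$ does not lie on the segment $pq$, because $p$ and $q$ are consecutive. Since $r\in D(p,q)$, the points $p,q,r$ are therefore not collinear. Consider the convex polygon formed by $r$, the vertices of $X$, and $q$. Its exterior angle at each $u\in X$ is $\theta(u)$. Its interior angle at $r$ is at least $\angle prq\ge90^\circ$, so its exterior angle at $r$ is at most $90^\circ$. Its exterior angle at $q$ is less than $180^\circ$. Hence $\theta(X)>90^\circ$, and symmetrically $\theta(Y)>90^\circ$. ∎

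## 4 NP-hardness for planar graphs

We reduce from the following problem.

**Problem 1** (Terminal Hamiltonian Path). Let $H$ be a connected graph with $n\ge4$ vertices and maximum degree at most 3. Let $s,t$ be two vertices of degree 1 such that $H+st$ is planar. Does $H$ have a Hamiltonian path from $s$ to $t$?

**Lemma 7.** *Problem 1 is NP-complete.*

*Proof.* Membership in NP is clear. The Hamiltonian cycle problem is NP-complete for grid graphs, that is, finite induced subgraphs of the square lattice, of maximum degree 3 [10]. We may assume that the input is 2-connected. Its lexicographically smallest vertex then has degree 2. Split this vertex into two vertices $s$ and $t$ of degree 1. The resulting graph $H$ has the required form, and its Hamiltonian $s$-$t$-paths correspond to the Hamiltonian cycles of the input. ∎

### 4.1 The construction

The idea is to place two copies of $H$ in parallel. We shall see that at most one of them can profit from pivots. The other copy must then follow the boundary of the convex hull, which yields a Hamiltonian path.

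A *gadget* consists of two copies $A$ and $B$ of $H$ and two further vertices $x$ and $y$. Let $s_A,t_A$ and $s_B,t_B$ be the copies of $s,t$. We add the edges $xs_A$, $xs_B$, $t_Ay$, $t_By$ and the *rung* $t_At_B$; see Fig. 1.

```
            s_A ~~~~ A ~~~~ t_A
           /                 |  \
   ... -- x                  |   y -- ...
           \                 |  /
            s_B ~~~~ B ~~~~ t_B
```
*Figure 1: A gadget. Each wavy line stands for a copy of $H$.*

The graph $F(H)$ consists of four gadgets $Q_1,\dots,Q_4$ and two vertices $z^-$ and $z^+$. We write $A_i,B_i,x_i,y_i$ for the parts of $Q_i$. The pieces are joined in series by the bridges
$$z^-x_1,\quad y_1x_2,\quad y_2x_3,\quad y_3x_4,\quad y_4z^+ .$$

The graph $F(H)$ has maximum degree 3. It is planar, because $H$ has a planar embedding with $s$ and $t$ on the outer face. Hence $F(H)^+$ is planar and has maximum degree 4.

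### 4.2 From Hamiltonian paths to drawings

**Lemma 8.** *Suppose that $H$ has a Hamiltonian $s$-$t$-path. Then $F(H)$ has an increasing-chord drawing in strictly convex position, and $F(H)^+$ has a proper increasing-chord drawing on an integer grid of size polynomial in $n$.*

*Proof.* Let $s=v_1,\dots,v_n=t$ be the path. Let $g(\xi)=(200-\xi^2)/500$, and consider the strictly convex region $K=\{(\xi,\eta):|\eta|\le g(\xi)\}$. We place the vertices of $F(H)$ on its boundary, using the points
$$\operatorname{top}(\xi)=(\xi,g(\xi)),\qquad \operatorname{bot}(\xi)=(\xi,-g(\xi)).$$

We put $z^-$ at $\operatorname{bot}(1)$, $x_i$ at $\operatorname{bot}(3i-1)$, $y_i$ at $\operatorname{bot}(3i+1)$ and $z^+$ at $\operatorname{bot}(14)$. With
$$\xi_{ij}=3i-\frac{n-j}{1000n},$$
the copy of $v_j$ in $A_i$ goes to $\operatorname{top}(\xi_{ij})$, and its copy in $B_i$ goes to $\operatorname{bot}(\xi_{ij})$. Each copy of $H$ thus has width less than $0.001$, and the rungs are vertical.

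We first show that any two vertices of $F(H)$ are joined by a strict path. Call an edge *flat* if it is one of the five bridges above, is incident to some $x_i$ or $y_i$, or belongs to a copy of the Hamiltonian path. A flat edge with both ends on the same parabola has slope at most $28/500$ in absolute value. Every other flat edge has height less than $0.8$ and width greater than $0.99$.

Direct all flat edges from left to right. Any two of them then have a positive inner product, so every directed path of flat edges is strict. Such a path joins any two vertices, unless one lies in $A_i$ and the other in $B_i$ for the same $i$.

For $a\in A_i$ and $b\in B_i$, we follow the Hamiltonian path of $A_i$ from $a$ to the rung, cross the rung, and follow the Hamiltonian path of $B_i$ backwards to $b$. The reverse of this path is the mirror image of a path of the same kind. It therefore suffices to check that (1) holds strictly in the forward direction.

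- An edge in $A_i$ has direction $(1,-m)$ with $m>0.01$. Later vertices in $A_i$ are reached by flat edges, so they satisfy (1) strictly. A vertex of $B_i$ lies less than $0.001$ to the left of the end of the edge and at least $2g(12)>0.2$ below it. The inner product of $(1,-m)$ with this offset exceeds $-0.001+0.01\cdot0.2>0$.
- The rung points straight down. All later vertices lie strictly below its end, because $g$ decreases for $\xi>0$.
- The remaining edges form the reverse of a directed path of flat edges.

This proves the statement about $F(H)$.

By the strict convexity of $K$, its normal $(\xi/250,1)$ is outward at $\operatorname{top}(\xi)$, and its normal $(\xi/250,-1)$ is outward at $\operatorname{bot}(\xi)$. Lemma 5 now gives an increasing-chord drawing of $F(H)^+$. The drawing is proper, because the edges of $F(H)$ are chords of $K$ and the leaf edges lie on pairwise disjoint outer normal rays of $K$.

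It remains to bound the coordinates. All coordinates of the vertices of $F(H)$ and of the chosen normals are multiples of $1/N$, where $N=500(1000n)^2$. Hence each product $e\cdot(w-q)$ in the proof of Lemma 5 is at least $1/N^2$. Since $|e|<15$ and the normals have length less than 2, we may take $\varepsilon=1/(30N^2)$. Scaling by $30N^3$ makes all coordinates integers. ∎

### 4.3 From drawings to Hamiltonian paths

Fix an approaching drawing of $F(H)$ whose vertices are in weakly convex position. The four gadgets are disjoint, so one of them, $Q$, satisfies
$$\theta(Q)\le90^\circ. \tag{3}$$
We denote its parts by $A,B,x,y$.

Let $O^-$ and $O^+$ be the vertex sets of the two components of $F(H)-Q$, with $z^-\in O^-$ and $z^+\in O^+$. They are attached to $x$ and $y$, respectively, by bridges. By Lemma 3, each of them is strictly separated from all other vertices by a line. Hence $O^-$ and $O^+$ are intervals.

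**Definition 3** (Critical vertex). A vertex $r\in(A\cup B)\setminus\{t_A,t_B\}$ is *critical* if it is a pivot for two consecutive vertices $p,q$ with $p\in Q$.

For each critical vertex, we fix one such pair $p,q$.

**Lemma 9.** *The sides of a critical vertex $r$ can be named $L_r$ and $R_r$ such that*

1. *$O^-\cup\{x\}\subseteq L_r$ and $O^+\cup\{y\}\subseteq R_r$;*
2. *$R_r$ contains $t_A$ or $t_B$.*

*Proof.* The intervals $O^-$ and $O^+$ contain neither $r$ nor $p$. Each of them therefore lies within a single side. By Lemma 6(3) and inequality (3), neither side is contained in $Q$. Thus one side, $L_r$, contains $O^-$, and the other side, $R_r$, contains $O^+$.

An approaching path from $r$ to $z^-$ passes through $x$. By Lemma 6(2), it stays in $L_r\cup\{r\}$, so $x\in L_r$. Likewise, an approaching path from $r$ to $z^+$ stays in $R_r\cup\{r\}$. It passes through $y$, which it enters from $t_A$ or $t_B$. None of these three vertices equals $r$, and the remaining claims follow. ∎

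**Lemma 10.** *At least one of $A$ and $B$ contains no critical vertex.*

*Proof.* Suppose that $a\in A$ and $b\in B$ are critical.

Assume first that $b\in R_a$ and $a\in R_b$. Since $z^-\in L_a\cap L_b$, Lemma 6(1) gives
$$(z^--a)\cdot(b-a)\le0\qquad\text{and}\qquad(z^--b)\cdot(a-b)\le0 .$$
The sum of the left-hand sides is $|ab|^2>0$, a contradiction. The same argument with $z^+$ excludes the case $b\in L_a$ and $a\in L_b$. After exchanging the roles of $A$ and $B$ if necessary, we therefore have $b\in R_a$ and $a\in L_b$.

Consider an approaching path from $a$ to $b$. By Lemma 6(2), it stays in $R_a\cup\{a\}$, so it avoids $x$. It also stays in $L_b\cup\{b\}$, so it avoids $y$. The only remaining way from $A$ to $B$ is the rung. Hence both $t_A$ and $t_B$ lie in $L_b$, which contradicts Lemma 9(2). ∎

**Lemma 11.** *If $F(H)$ has an approaching drawing in weakly convex position, then $H$ has a Hamiltonian $s$-$t$-path.*

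*Proof.* By Lemma 10, we may assume that $A$ contains no critical vertex. Let $u$ be the unique neighbor of $t_A$ in $A$. Since $H$ is connected and $n\ge4$, the vertices $s_A,u,t_A$ are distinct. We call them *special* and all other vertices of $A$ *ordinary*. There is at least one ordinary vertex.

Let $p$ be ordinary, and let $q$ be one of the two vertices next to $p$ in the cyclic order. Let $r$ be the second vertex of an approaching path from $p$ to $q$. Then $r\in D(p,q)$ by Lemma 2. Moreover, $r\in A\setminus\{t_A\}$, because this set contains all neighbors of $p$. If $r\ne q$, then $r$ would be critical. Hence $r=q$. So every ordinary vertex is joined, by edges of $A$, to both vertices next to it in the cyclic order.

Partition $A$ into maximal intervals in which consecutive vertices are adjacent. Each of these intervals is a path in $A$, and no ordinary vertex is an endpoint of such a path. A path that contains an ordinary vertex therefore has two distinct special endpoints. There are only three special vertices, so a single path $P$ contains all ordinary vertices.

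The endpoints of $P$ cannot be $u$ and $t_A$, since then $P$ would consist of the edge $ut_A$ alone. Thus one endpoint is $s_A$. If the other is $t_A$, then $P$ contains $u$ and is Hamiltonian in $A$. If the other is $u$, then $P$ does not contain $t_A$, which has degree 1 in $A$. Appending $t_A$ gives a Hamiltonian path. ∎

We can now prove the main result.

**Theorem 1.** *It is NP-hard to distinguish between the following two cases for a planar graph $G$ of maximum degree 4.*

1. *$G$ has a proper increasing-chord drawing in the plane, on an integer grid of polynomial size.*
2. *$G$ has no approaching drawing in the plane, proper or not.*

*In particular, deciding whether such a graph has a self-approaching drawing is NP-hard, and so is deciding whether it has an increasing-chord drawing.*

*Proof.* Given an instance $H$ of Problem 1, we construct $G=F(H)^+$ in polynomial time. If $H$ has a Hamiltonian $s$-$t$-path, then the first case holds by Lemma 8. If $G$ has an approaching drawing, then Lemmas 4 and 11 show that $H$ has such a path. The theorem follows from Lemma 7. ∎

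Constructing a drawing is hard even if one is promised to exist.

**Corollary 1.** *Unless P = NP, no polynomial-time algorithm computes a self-approaching drawing with rational coordinates for every planar graph of maximum degree 4 that has a proper increasing-chord drawing with integer coordinates.*

*Proof.* Run such an algorithm on $F(H)^+$ until its time bound expires, and accept if the output is an approaching drawing of this graph. By Lemma 2, this can be tested with one graph search per destination. By the proof of Theorem 1, the procedure decides Problem 1. ∎

Applying Lemmas 8 and 11 to $F(H)$ itself gives a further result.

**Corollary 2.** *For planar graphs of maximum degree 3, it is NP-hard to decide whether there is a self-approaching drawing with all vertices in strictly convex position. The same holds for increasing-chord drawings.*

## 5 Higher dimensions

In $\mathbb R^d$, the normals of an edge are hyperplanes. We use $2d-2$ leaves at a single vertex to confine the rest of the graph to a plane. We need the classical fact that $\mathbb R^k$ contains at most $2k$ nonzero vectors with pairwise non-positive inner products [11].

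**Lemma 12.** *Let $u_1,\dots,u_m\in\mathbb R^d$ be nonzero vectors with pairwise non-positive inner products. Then the cone $C=\{z: z\cdot u_i\le0\text{ for all }i\}$ spans a subspace of dimension at most $2d-m$.*

*Proof.* Let $J$ be the set of indices $i$ for which $u_i$ is orthogonal to all of $C$. Let $U$ be the span of these vectors, and let $k=\dim U$. Then $|J|\le2k$ and $k\le d-\dim C$.

Consider a linear dependence $\sum_i\lambda_iu_i=0$, and let
$$w=\sum_{\lambda_i>0}\lambda_iu_i=\sum_{\lambda_i<0}(-\lambda_i)u_i .$$
The inner product of the two sums is non-positive and equals $|w|^2$, so $w=0$. Taking the inner product of either sum with any $z\in C$ shows that $z\cdot u_i=0$ whenever $\lambda_i\ne0$. Thus every dependence involves only indices in $J$.

The other vectors are therefore linearly independent modulo $U$, which gives $m-|J|\le d-k$. We conclude that $m\le d+k\le2d-\dim C$. ∎

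**Theorem 2.** *For every fixed $d\ge3$, it is NP-hard to decide whether a planar graph of maximum degree $2d-1$ has a self-approaching drawing in $\mathbb R^d$. The same holds for increasing-chord drawings, and both statements hold whether or not the drawing has to be proper.*

*Proof.* Let $G_d$ be obtained from $F(H)^+$ by adding a vertex $c$ adjacent to $z^-$ and attaching $2d-2$ leaves to $c$. This graph is planar and has maximum degree $2d-1$.

Suppose that $G_d$ has an approaching drawing in $\mathbb R^d$, and let $c$ be the origin. By Lemma 3, the leaves of $c$ have pairwise non-positive inner products, and all other vertices lie in the cone $C$ that these leaves define. By Lemma 12, the vertices of $F(H)^+$ lie in a common plane. Paths between them avoid $c$, so they form an approaching drawing in this plane. By Lemmas 4 and 11, $H$ has a Hamiltonian $s$-$t$-path.

Conversely, suppose that $H$ has such a path. Draw $F(H)$ in the plane of the first two coordinates as in Lemma 8, and put $c$ at $\operatorname{bot}(0)$. We treat $cz^-$ as another flat edge, so $c$ is joined to every vertex of $F(H)$ by a strict path.

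Every vertex of $F(H)$ lies at least $1$ to the right of $c$, and its height differs from that of $c$ by less than $0.8$. The orthogonal vectors $(-1,1)$ and $(-1,-1)$ are thus outward at $c$. The normals of $K$ remain outward at the other vertices. By Lemma 5, we can add all leaves of $F(H)^+$ and two leaves of $c$ to obtain an increasing-chord drawing in this plane.

We place the remaining $2d-4$ leaves at $c\pm e_3,\dots,c\pm e_d$, where $e_1,\dots,e_d$ is the standard basis. Their edges are orthogonal to the plane, and the leaves project onto $c$. Extending an increasing-chord path in the plane at its endpoint $c$ by one of these edges therefore preserves (1) in both directions. Any two leaf edges at $c$ form an angle of at least $90^\circ$. Hence the whole drawing is increasing-chord.

The drawing is also proper. The two leaves of $c$ in the plane lie to the left of $c$, and all other vertices in the plane lie to its right. ∎

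## 6 Conclusions

We answered the question of Alamdari et al. [2] on constructing self-approaching drawings of general graphs. Although trees can be tested in linear time, the problem is NP-hard for planar graphs of maximum degree 4. This holds for every drawing style between proper increasing-chord drawings and approaching drawings, and hardness persists in every fixed higher dimension. The proof uses the normals of leaves and bridges to force convex position and then recovers a Hamiltonian path from the cyclic order of the vertices.

### Open questions

We have shown NP-hardness only. Do the problems belong to NP, or are they hard for the existential theory of the reals?

Our input graphs are planar, but their drawings have crossings in general. How hard is it to decide whether a planar graph has a crossing-free self-approaching drawing?

Finally, does Theorem 1 hold for maximum degree 3, and can the test for trees be extended to graphs of bounded treewidth?
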